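\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\mel}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Gr}{\operatorname{Gram}}

\title{Restriction theorem for the Quillen metric with cusps\\ and hyperbolic cylinders.}
\author{Claude}
\date{Autonomous unpublished manuscript}

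\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a direct proof of Finski's restriction theorem. It says that the renormalized Quillen metric of a family of Riemann surfaces with cusps extends continuously across the nodal fibers, and that its value there is an explicit constant times the Quillen metric of the normalization.

The proof compares each neck with a hyperbolic cylinder. The continuity, the universality of the constant and its value all come from a single limit, and no earlier degeneration theorem is used. Along the way, we recover the agreement of Finski's analytic torsion with that of Takhtajan-Zograf.

\tableofcontents

\section{Introduction}

This article is devoted to the Quillen metric of a family of Riemann surfaces with cusps near a fiber with double points. We prove the main result of Finski \cite{F3} by a direct spectral argument.

Consider a proper surjective holomorphic map $\pi:X\to S$ of complex manifolds, whose fibers $X_t$ are curves with at worst ordinary double points. Write $\Sigma\subset X$ for the set of double points, and assume that the divisor $\Delta=\pi_*\Sigma$ has normal crossings. Fix disjoint sections $\sigma_1,\dots,\sigma_m:S\to X\setminus\Sigma$, denote by $D$ the sum of their images, and put $\omega(D)=\omega_{X/S}\otimes\mathscr O_X(D)$. Fix also a Hermitian holomorphic vector bundle $(\xi,h^\xi)$ of rank $r$ over $X$ and an integer $n\le0$. We set
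\[
q=-n,\qquad E=\xi\otimes\omega(D)^n,\qquad \lambda(E)=(\det R^\bullet\pi_*E)^{-1}.
\]

Suppose that each smooth fiber carries a metric with cusps at its marked points. These metrics induce a norm $\norm{\cdot}_{X/S}$ on $\omega(D)$, the canonical section of $\mathscr O_X(D)$ being given norm one. The first hypothesis of \cite{F3} is the following.
\begin{itemize}
\item[(H1)] \emph{The norm $\norm{\cdot}_{X/S}$ and the vertical part of its first Chern form extend continuously to $X\setminus(\Sigma\cup|D|)$. The norm has log-log growth along $\Sigma\cup|D|$, and it is good in Mumford's sense along $\pi^{-1}(\Delta)\cup D$.}
\end{itemize}
Denote by $\norm{\cdot}_Q$ and $\norm{\cdot}^W$ the Quillen and Wolpert norms (see Section \ref{s_tors}), and by $\norm{\cdot}^{\rm div}_\Delta$ the singular norm for which the canonical section $s_\Delta$ of $\mathscr O_S(\Delta)$ has norm one. Put
\begin{equation}\label{eq_L}
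\begin{aligned}
\mathscr L_n&=\lambda(E)^{12}\otimes(\otimes_i\sigma_i^*\omega_{X/S})^{-r}\otimes\mathscr O_S(\Delta)^r\otimes(\otimes_i\sigma_i^*\det\xi)^6,\\
\norm{\cdot}_{\mathscr L_n}&=\norm{\cdot}_Q^{12}\otimes(\norm{\cdot}^W)^{-r}\otimes(\norm{\cdot}^{\rm div}_\Delta)^r\otimes(\otimes_i\sigma_i^*h^{\det\xi})^3 .
\end{aligned}
\end{equation}
This norm is defined over $S\setminus|\Delta|$.

Locally on $S$, write $\Delta=k\Delta_0+\sum_{i\ge1}k_i\Delta_i$ with smooth components $\Delta_i$. Let $S'=|\Delta_0|$ and $\Delta'=\sum_{i\geq1}k_i\Delta_i|_{S'}$. The normalization $\rho:Y\to\pi^{-1}(S')$ is a family of curves over $S'$ with $m+2k$ marked points: the old ones and the preimages of $k$ nodes. Its twisted canonical bundle is $\rho^*\omega(D)$. The second hypothesis is the following.
\begin{itemize}
\item[(H2)] \emph{For $t\in S'\setminus|\Delta'|$, the norm $\rho^*\norm{\cdot}_{X/S}$ on $Y_t$ comes from a metric with cusps at these $m+2k$ points.}
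\end{itemize}
Applying (\ref{eq_L}) to $Y\to S'$, $\rho^*\xi$ and $\Delta'$, we get a line bundle $\mathscr L_n'$ with a norm $\norm{\cdot}_{\mathscr L_n'}$. There is a canonical isomorphism $\mathscr L_n|_{S'}\simeq\mathscr L'_n$, described in Section \ref{s_fam}. Finally, let
\[
C_0=-6\log\pi,\qquad C_q=-6(1+q)\log2-6(1+2q)\log\pi-6\log((2q)!)\quad(q\ge1).
\]

\begin{thm}[Restriction theorem, {\cite[Theorem 1.2]{F3}}]\label{t_main}
Under {\rm(H1)}, the norm $\norm{\cdot}_{\mathscr L_n}$ extends continuously over $S$. If {\rm(H2)} holds as well, then
\[
\norm{\cdot}_{\mathscr L_n}|_{S'}=\exp(k\cdot r\cdot C_{-n})\cdot\norm{\cdot}_{\mathscr L_n'}.
\]
\end{thm}

In \cite{F3}, the next result is obtained by degeneration. Here it comes from a computation on a single surface.

\begin{thm}[Compatibility theorem, \cite{F3}]\label{t_comp}
For a connected hyperbolic surface of finite area and trivial $(\xi,h^\xi)$, the analytic torsion (\ref{eq_T}) equals the Takhtajan-Zograf torsion (\ref{eq_TZ}).
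\end{thm}

\begin{rem}
The proof in \cite{F3} rests on three degeneration theorems. Continuity is taken from \cite{F2}, which relies on Bismut-Bost \cite{BB}. The universality of the constant is deduced from Bismut's theorem \cite{Bi}, after extending it to non-K\"ahler metrics, removing the cusps and evaluating several singular Bott-Chern integrals. The value of the constant is taken from Freixas \cite{Fr1}, \cite{Fr2}.

We use none of these. Besides standard tools, we quote two results, both about a fixed surface: the anomaly formula of \cite{F1}, and the classical evaluation of the identity and hyperbolic terms in Selberg's trace formula.
\end{rem}

Let us explain the idea. By the anomaly formula, we may assume that each neck $xy=w$ is a piece of a hyperbolic cylinder. Once the contribution of this cylinder is subtracted, traces of functions of the Laplacian converge, by finite propagation speed and dominated convergence. Hence a node affects the Quillen norm only through two explicit numbers: the Selberg factor of the cylinder and the $L^2$-norm of $(dx/x)^{q+1}$ on it. Their ratio is (\ref{eq_ratio}), and it gives both the singularity along $\Delta$ and the constant $C_q$.

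Several ingredients have a history. For the scalar Laplacian on hyperbolic surfaces, subtracting cylinders and small eigenvalues from the heat trace is the method of Jorgenson-Lundelius \cite{JL}. The role of the Selberg factor was found by Wolpert \cite{W1}, see also Schulze \cite{Sc}. Freixas \cite{Fr1}, \cite{Fr2} balanced this factor against norms of differentials, for $\xi$ trivial and special families of closed hyperbolic surfaces. Such norm asymptotics go back to Masur \cite{Ma}. Our model metric is Wolpert's grafted metric \cite{W2}, and the reduction to it follows \cite{F3}. The wave equation technique is from Cheeger-Gromov-Taylor \cite{CGT}, and the spectral cut-off is from Quillen \cite{Q}. For other approaches to the degeneration of torsion, in different settings, see Eriksson \cite{Er} and Albin-Rochon-Sher \cite{ARS}. Our contribution is to run the comparison with the cylinder for an arbitrary bundle and an arbitrary family, so that it proves the whole theorem.

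The article is arranged as follows. Section 2 contains the definitions and the computations on the cylinder. Section 3 contains the proofs of Theorems \ref{t_main} and \ref{t_comp}.

\textbf{Notation.} We write $A\sim B$ if $A/B\to1$, and $\Gr(v_\bullet)$ for the Gram determinant of a list of vectors. The letter $C$ stands for constants independent of the fiber. We put $\varepsilon=\log2$ if $q=0$, and $\varepsilon=0$ if $q\geq1$.

\section{Surfaces with cusps, nodal curves and hyperbolic cylinders}

In Section \ref{s_tors} we fix the normalizations and state the anomaly formula. In Section \ref{s_fam} we write the restriction isomorphism in coordinates. In Section \ref{s_cyl} we study the cylinder.

\subsection{Analytic torsion, Quillen norm and anomaly formula}\label{s_tors}

Let $\overline M$ be a compact Riemann surface, possibly disconnected, and let $M$ be the complement of $m$ points. A \emph{metric with cusps} is a conformal metric on $M$ which equals $|dz|^2/|z\log|z||^2$ near each puncture, for some holomorphic coordinate $z$. The \emph{Wolpert norm} on the cotangent line at the puncture is given by $\norm{dz}^W=1$.

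``Hyperbolic'' means Gauss curvature $-1$. For a metric $e^{2\varphi}|dz|^2$, the pointwise norm of $dz$ is $\sqrt2e^{-\varphi}$, and $L^2$-products are taken with respect to $dv/2\pi$. Kernels of operators are taken with respect to the area form $dv$. Let $\Box=\dbar^*\dbar$ act on sections of $E=\xi\otimes\omega(D)^n$, and put $h^0(M)=\dim\ker\Box$.

Let $F=\omega_{\overline M}\otimes E^*$. Since $n\le0$, a holomorphic section of $E$ or $F$ over $M$ is square-integrable exactly when it extends to $\overline M$. The Serre pairing $\frac1{2\pi\sqrt{-1}}\int$ gives
\[
\lambda(E)=\det H^0(E)^{-1}\otimes\det H^0(F)^{-1}=\lambda(F),
\]
and this defines the $L^2$-norm on $\lambda(E)$.

Let $\theta$ be a function of $\tau>0$ such that $\theta_*=\theta-(A_{-1}\tau^{-1}+A_0)1_{\tau\le1}$ lies in $L^1(d\tau/\tau)$ for some constants $A_{-1},A_0$. We put
\begin{equation}\label{eq_mel}
\mel[\theta]=A_{-1}+\Gamma'(1)A_0-\int_0^\infty\theta_*(\tau)\frac{d\tau}\tau .
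\end{equation}
For a heat trace, this is the usual $-\zeta'(0)$. In particular, $\mel[e^{-\mu\tau}]=\log\mu$.

Suppose for a moment that $M$ is connected and hyperbolic, of genus $g$. Its Selberg zeta function is $Z(s)=\prod_\gamma Z_{\ell(\gamma)}(s)$, where $\gamma$ runs over primitive unoriented closed geodesics, and $Z_\ell(s)=\prod_{i\ge0}(1-e^{-(s+i)\ell})^2$. The Takhtajan-Zograf torsion is
\begin{equation}\label{eq_TZ}
T_{TZ}(M)=e^{(2g-2+m)c_q/2}\cdot
\begin{cases}2^{(g+2-m)/3}Z'(1),&q=0,\\ Z(q+1),&q\ge1.\end{cases}
\end{equation}
The constants $c_q$ are listed in \cite{F1}, \cite{F3}. We only need their defining property \cite{DP}, \cite{Sa}, \cite{BS}: \emph{if $m=0$, then $T_{TZ}(M)$ is the zeta-regularized determinant of $\Box$ on $\omega^n$.}

Now let $P$ be the hyperbolic sphere with three punctures, equipped with the trivial bundle of rank one. Let $M_\eta$, $P_\eta$ be obtained by deleting $\{|z|<\eta\}$ from each cusp. Following \cite[Section 2]{F1}, the \emph{analytic torsion} of a surface with cusps is defined by
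\begin{gather}
\theta^{\mathbf r}_M(\tau)=\lim_{\eta\to0}\Big(\int_{M_\eta}\tr e^{-\tau\Box}(x,x)dv-\frac{mr}3\int_{P_\eta}e^{-\tau\Box}(x,x)dv\Big)-h^0(M)+\frac{mr}3h^0(P),\nonumber\\
\log T(M)=\mel[\theta^{\mathbf r}_M]+\frac{mr}3\log T_{TZ}(P).\label{eq_T}
\end{gather}
The \emph{Quillen norm} is $\norm{\cdot}_Q=T(M)^{1/2}\norm{\cdot}_{L^2}$.

\begin{rem}
The arXiv version of \cite{F3} prints the opposite sign in the exponent of (\ref{eq_TZ}) and a factor $1/2$ in front of $\zeta'(0)$ in (\ref{eq_T}). It also leaves a factor $2$ in the metric ambiguous. Our reading is forced by three properties used there: for $m=0$ one has the usual determinant, this determinant equals $T_{TZ}$, and Serre duality is an isometry. The sign agrees with \cite{F1}, and the metrics agree with \cite[Section 2]{Fr1}.
\end{rem}

\begin{thm}[Anomaly formula, {\cite[Theorem B]{F1}}]\label{t_anom}
For $i=0,1$, consider a metric with cusps on $M$ and a smooth Hermitian metric on $\xi$ over $\overline M$. Let $L_i$ and $\xi_i$ denote $\omega(D)$ and $\xi$ with the resulting metrics, and let $\norm{\cdot}_i$ be the norm (\ref{eq_L}) without the factor involving $\Delta$. Then $\log(\norm{\cdot}_1/\norm{\cdot}_0)=6\int_M\Omega$, where $\Omega$ is the part of degree $2$ of
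\begin{multline*}
\widetilde\td(L_0^{-1},L_1^{-1})\ch(\xi_0)\ch(L_0^n)+\td(L_1^{-1})\widetilde\ch(\xi_0,\xi_1)\ch(L_0^n)\\
+\td(L_1^{-1})\ch(\xi_1)\widetilde\ch(L_0^n,L_1^n).
\end{multline*}
For two metrics $h,h'$ on a line bundle, the Bott-Chern forms are $\widetilde\ch{}^{[0]}=2\widetilde\td{}^{[0]}=\log(h/h')$ and $\widetilde\ch{}^{[2]}=6\widetilde\td{}^{[2]}=\frac12\log(h/h')(c_1(h)+c_1(h'))$.
\end{thm}

\subsection{Families of nodal curves and the restriction isomorphism}\label{s_fam}

Fix an arbitrary point of $S$ and call it $0$. We shrink $S$ around it whenever convenient. Let $Q_1,\dots,Q_\nu$ be the nodes of $X_0$, where $\nu\ge0$. Let $\rho:\overline M_0\to X_0$ be the normalization, and let $M_0$ be $\overline M_0$ punctured at the marked points and at the preimages of the nodes. For $t\notin|\Delta|$, put $M_t=X_t\setminus|D|$.

Near $Q_j$, there are coordinates $(x_j,y_j,w')$ on $X$ and $(w_j,w')$ on $S$ in which $\pi$ is given by $w_j=x_jy_j$, see \cite[Proposition 3.1]{BB}. Then $dx_j/x_j=-dy_j/y_j$ is a frame of $\omega_{X/S}$, and $\Delta=\sum_j{\rm div}(w_j)$. Near $\sigma_i$, choose a holomorphic fiber coordinate $z_i$ vanishing on $\sigma_i$. After rescaling, the sets $\{|x_j|,|y_j|\le1\}$ and $\{|z_i|\le1\}$ lie in these charts and are disjoint.

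The exact sequence
\begin{equation}\label{eq_seq}
0\to E|_{X_0}\to\rho_*\rho^*E\to\oplus_j\xi_{Q_j}\to0,
\end{equation}
in which $\omega(D)$ is trivialized at $Q_j$ by $dx_j/x_j$, gives an isomorphism
\begin{equation}\label{eq_iso}
\lambda(E)_0\simeq\lambda(\rho^*E)\otimes(\otimes_j\det\xi_{Q_j}).
\end{equation}
If $0\in S'\setminus|\Delta'|$, then $\nu=k$ and $\overline M_0=Y_0$. The isomorphism $\mathscr L_n|_{S'}\simeq\mathscr L_n'$ of \cite{F3} is then induced by (\ref{eq_iso}) and by
\begin{equation}\label{eq_iso2}
s_\Delta/(w_1\cdots w_k)\mapsto s_{\Delta'}\otimes\big(\otimes_j(dx_j\otimes dy_j)\big)^{-1},
\end{equation}
each $(\det\xi_{Q_j})^{12}$ being shared equally between the two preimages of $Q_j$. Signs do not affect norms, and we ignore them.

\subsection{The hyperbolic cylinder}\label{s_cyl}

For $\ell\ge0$, let $\cyl_\ell$ be $\real\times\real/\mathbb Z$ with coordinates $(a,\vartheta)$ and metric
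\[
b^{-2}da^2+b^2d\vartheta^2,\qquad b=\sqrt{a^2+\ell^2}.
\]
Its area form is $da\,d\vartheta$. For $\ell>0$, it is the quotient of $\hh$ by a hyperbolic element of translation length $\ell$. For $\ell=0$, we delete $\{a=0\}$, and each half is the quotient of $\hh$ by a parabolic element. In both cases, the $j$-th power of the generator $\gamma$ moves a lift of $(a,\vartheta)$ by a distance $d_j$ satisfying
\begin{equation}\label{eq_disp}
\sinh(d_j/2)=b\cdot\frac{\sinh(|j|\ell/2)}\ell\ge\frac{|j|b}2,
\end{equation}
where the middle term is read as a limit if $\ell=0$.

The complete hyperbolic metric of the annulus $\{|w|<|x|<1\}$ is
\begin{equation}\label{eq_ann}
\Big(\frac L\pi\sin\frac{\pi u}L\Big)^{-2}\Big|\frac{dx}x\Big|^2,\qquad L=-\log|w|,\quad u=-\log|x|.
\end{equation}
This annulus is $\cyl_\ell$, with $\ell=2\pi^2/L$ and $a=\ell\cot(\pi u/L)$. The metric is symmetric in $x$ and $y=w/x$. As $w\to0$, it converges smoothly on compact sets to the cusp metric in the coordinate $x$.

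Consider $\Box$ on $\omega^n$. Let $\kappa(\tau)$ be the value of its heat kernel on the diagonal of $\hh$, and put
\[
\Phi_\ell(\tau)=\int_{\cyl_\ell\cap\{a>1\}}\big(e^{-\tau\Box}(x,x)-\kappa(\tau)\big)dv,\qquad
\Theta_\ell(\tau)=\int_{\cyl_\ell}\big(e^{-\tau\Box}(x,x)-\kappa(\tau)\big)dv,
\]
the latter for $\ell>0$ only. Selberg's evaluation of the hyperbolic orbital integrals in weight $2q$ (see \cite[Chapter 4]{He}, \cite{DP}) reads
\begin{equation}\label{eq_orb}
\Theta_\ell(\tau)=\frac{e^{-(q+1/2)^2\tau/2}}{\sqrt{2\pi\tau}}\sum_{j\ge1}\frac{\ell\,e^{-j^2\ell^2/2\tau}}{\sinh(j\ell/2)} .
\end{equation}
Integrating term by term, for $s\ge q+1$ and $2\mu=s(s-1)-q(q+1)$, we get
\begin{equation}\label{eq_lap}
\mel[e^{-\mu\tau}\Theta_\ell]=-2\sum_{j\ge1}\frac{e^{-sj\ell}}{j(1-e^{-j\ell})}=\log Z_\ell(s).
\end{equation}

\begin{prop}\label{p_cyl}
a) The spectrum of $\Box$ on $\cyl_\ell$ lies in $[1/8,\infty)$.

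b) The functions $\Phi_\ell$ belong to $L^1(d\tau/\tau)$, and $\Phi_\ell\to\Phi_0$ in this space as $\ell\to0$.

c) Let $I(w)$ be the squared $L^2$-norm of $(dx/x)^{q+1}$ on the annulus (\ref{eq_ann}). As $w\to0$, we have $I(w)\to\infty$ and
\begin{equation}\label{eq_ratio}
e^{\varepsilon}Z_\ell(q+1)/I(w)\sim\big(e^{C_q}|w|\big)^{1/6}.
\end{equation}
\end{prop}

\begin{proof}
a) We have $\Box=\frac12\nabla^*\nabla+\frac q2$. For a compactly supported section $v$, the inequalities of Kato and Hardy give $2\langle\Box v,v\rangle\ge\norm{a\,\partial_a|v|}^2\ge\frac14\norm v^2$.

b) Let $p_\tau(d)$ be the heat kernel of $\Box$ on functions on $\hh$. By Kato's inequality, it dominates the heat kernel on $\omega^n$. Classically (see \cite{Ch}), $p_\tau$ decreases in $d$, is at most $(2\pi\tau)^{-1}e^{-d^2/2\tau}$, and satisfies $\int_0^\infty p_\tau d\tau=\frac1\pi\log\coth(d/2)$. Using the upper bound for $\tau\le1$ and the integral for $\tau\ge1$, we find $\int_0^\infty p_\tau(d)\,d\tau/\tau\le Ce^{-d}$ for $d\ge1/2$.

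The integrand of $\Phi_\ell$ is the sum over $j\ne0$ of the values of the heat kernel of $\hh$ at $(x,\gamma^jx)$. Each term converges as $\ell\to0$, since the metrics converge on $\{a>0\}$, and hence so do suitably normalized generators. By (\ref{eq_disp}), the $j$-th term is bounded by $p_\tau(2\,{\rm arcsinh}(|j|a/2))$. This bound is independent of $\ell$, and its integral against $d\tau/\tau$ is at most $C(ja)^{-2}$. As $\sum_{j\neq0}\int_1^\infty(ja)^{-2}da<\infty$, dominated convergence applies.

c) The modularity of Dedekind's function gives $\prod_{i\ge1}(1-e^{-i\ell})^2\sim(2\pi/\ell)e^{-\pi^2/3\ell}$, and we have $e^{-\pi^2/3\ell}=|w|^{1/6}$. Removing the first $q$ factors, and computing $I(w)$ from (\ref{eq_ann}), we obtain
\begin{gather*}
Z_\ell(q+1)\sim\frac{2\pi}{(q!)^2}\ell^{-2q-1}|w|^{1/6},\\
I(w)=2^{q+1}\int_0^L\Big(\frac L\pi\sin\frac{\pi u}L\Big)^{2q}du=\frac{2^{q+2}\pi^{2q+2}(2q)!}{(q!)^2}\ell^{-2q-1}.
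\end{gather*}
The quotient is asymptotic to $|w|^{1/6}/(2^{q+1}\pi^{2q+1}(2q)!)$, which is (\ref{eq_ratio}).
\end{proof}

\section{Quillen metric near a nodal fiber}

In Section \ref{s_red} we deduce Theorem \ref{t_main} from a statement about model metrics. The rest of the article proves that statement. Section \ref{s_tr} contains the analytic estimate, Section \ref{s_high} treats the torsion, and Section \ref{s_low} treats the small eigenvalues and the cohomology. We keep the notation of Section \ref{s_fam}, and all limits $t\to0$ are taken in $S\setminus|\Delta|$.

\subsection{Reduction to model metrics, proof of Theorem \ref{t_main}}\label{s_red}

We define the \emph{model metrics} as follows. On $\{|z_i|<1/2\}$, take the cusp metric in the coordinate $z_i$. On $\{|x_j|,|y_j|<1/2\}$, take the metric (\ref{eq_ann}) with $w=w_j$ if $w_j\ne0$, and the cusp metrics in $x_j$ and $y_j$ if $w_j=0$. Glue these to a smooth metric on the rest of the fibers by a fixed partition of unity on $X$. Finally, choose a smooth metric on $\xi$ which admits a holomorphic orthonormal frame on each of these sets. We denote the frame near $Q_j$ by $e_j^1,\dots,e_j^r$.

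\begin{thm}\label{t_model}
Let $\upsilon$ be a holomorphic frame of $\lambda(E)$ near $0$. Using (\ref{eq_iso}), write $\upsilon(0)=\upsilon_0\otimes(\otimes_je_j^1\wedge\dots\wedge e_j^r)$. Then, for the model metrics,
\[
\lim_{t\to0}\ \norm{\upsilon(t)}_Q^{12}\prod_{j=1}^\nu|w_j(t)|^{-r}=e^{\nu rC_q}\norm{\upsilon_0}_Q^{12},
\]
where the norm on the right is the Quillen norm of $M_0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t_main}]
\textbf{Step 1.} For the model metrics, $dz_i$, $dx_j$, $dy_j$ have Wolpert norm one, and $s_\Delta/\prod w_j$ has norm $\prod|w_j|^{-1}$. So Theorem \ref{t_model} shows that the model norm on $\mathscr L_n$ has a finite nonzero limit at $0$. If $0\in S'\setminus|\Delta'|$, then by (\ref{eq_iso2}) this limit is $e^{krC_q}$ times the model norm on $\mathscr L_n'$.

\textbf{Step 2.} By Theorem \ref{t_anom}, the logarithm of the ratio of the given norm on $\mathscr L_n$ to the model one is $6\int_{M_t}\Omega$. We claim that
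\begin{equation}\label{eq_om}
\int_{M_t}\Omega\to\int_{M_0}\Omega\qquad\text{as }t\to0.
\end{equation}
The form $\Omega$ is a finite sum of products $f\alpha$. Here $f$ is a smooth function on $X$ or the logarithm of the ratio of the two norms on $\omega(D)$, and $\alpha$ is a smooth form on $X$ or the Chern form of one of these norms. By (H1), $\Omega|_{M_t}$ converges uniformly away from the nodes and the marked points.

Near a marked point, put $z=z_i$. Near a node, it suffices by symmetry to consider the half $|x_j|\ge|y_j|$ of the neck, where we put $z=x_j$. For small $|z|$ and some $p$, we have
\[
|f|\le C(\log|\log|z||)^p,\qquad\big|\alpha|_{M_t}\big|\le C\frac{|dz\wedge d\overline z|}{|z\log|z||^2}.
\]
For the model norm, this follows from (\ref{eq_ann}), since $2u/\pi\le\frac L\pi\sin\frac{\pi u}L\le u$ for $u\le L/2$. For the given norm, the first bound is the log-log growth. Goodness says that the Chern form has bounded coefficients with respect to $dx_j/(x_j\log|x_j|)$ and $dy_j/(y_j\log|y_j|)$, or $dz_i/(z_i\log|z_i|)$, their conjugates, and forms pulled back from $S$. The last ones vanish on the fiber. On the half-neck, we also have $dy_j/y_j=-dx_j/x_j$ and $|\log|y_j||\ge|\log|x_j||$. This gives the second bound. The product of the two bounds is integrable, and (\ref{eq_om}) follows by dominated convergence.

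\textbf{Step 3.} By Steps 1 and 2, $\norm{\cdot}_{\mathscr L_n}$ has a finite nonzero limit at $0$, which was an arbitrary point of $S$. Hence it extends continuously over $S$.

Now assume (H2), and let $0\in S'\setminus|\Delta'|$. The limit of the vertical Chern forms is the Chern form of the limiting norm, as they agree in the sense of distributions. So, by Theorem \ref{t_anom} for $M_0$, the number $6\int_{M_0}\Omega$ is the logarithm of the ratio of the given norm on $\mathscr L_n'$ to the model one. Together with Step 1, this proves the identity over $S'\setminus|\Delta'|$. It follows that $\norm{\cdot}_{\mathscr L_n'}$ also extends continuously, and that the identity holds over all of $S'$.
\end{proof}

\subsection{Convergence of traces}\label{s_tr}

From now on, we use the model metrics. Each compact subset of $M_0$ is smoothly identified with a subset of $M_t$ for $t$ close to $0$, and so is the bundle $E$ over it. Under these identifications, the metrics and the coefficients of $\Box$ converge in $\mathscr C^\infty$.

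Each of the surfaces $M_t$, $M_0$ contains $m+2\nu$ regions of area one, isometric to $\cyl_\ell\cap\{0<a<1\}$. We call them \emph{horns}. A cusp gives one horn with $\ell=0$. The $j$-th neck of $M_t$ gives two horns with $\ell=\ell_j=2\pi^2/|\log|w_j||\le1$, which together form a collar. The isometries extend to $|a|<2$, and there $E$ is the orthogonal sum of $r$ copies of $\omega^n$. The cusps and collars form the \emph{thin part}, and the rest is the \emph{thick part}. We denote by $R(x)$ the distance from $x$ to the thick part, and we put $b=1$ on the thick part.

A hyperbolic surface of finite area has disjoint embedded cusp regions of area two. So all that follows applies to it as well, if we take $\xi$ trivial and regard it as a constant family with $\nu=0$.

For a Schwartz function $f$ on $[0,\infty)$, let $K_f$ be the kernel of $f(\Box)$ on the surface, and $K_f^{\cyl}$ the kernel of $f(\Box)$ on the relevant cylinder. Define
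\[
k_f(x)=\tr K_f(x,x)-r\cdot1_{\rm thin}(x)K^{\cyl}_f(x,x),\qquad\Tr_t^\circ f=\int_{M_t}k_f\,dv,
\]
including for $t=0$. Let $\hat f$ be the Fourier transform of the even function $s\mapsto f(s^2)$, and put
\[
|f|_0=\sup_{\lambda\ge0}(1+\lambda)^2|f(\lambda)|,\qquad|f|_1=\sum_{i=0}^4\int_{|u|\ge1/4}u^2|\hat f^{(i)}(u)|\,du.
\]

\begin{prop}\label{p_tr}
a) We have $|\Tr^\circ_tf|\le C(|f|_0+|f|_1)$, the integral being absolutely convergent. As $t\to0$, the kernels $K_f$ converge locally uniformly on $M_0\times M_0$, and $\Tr^\circ_tf\to\Tr^\circ_0f$.

b) For $\tau\le1$, we have $\Tr^\circ_t(e^{-\tau\lambda})=A_{-1}(t)\tau^{-1}+A_0(t)+O(\tau)$, uniformly in $t$, and $A_i(t)\to A_i(0)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $x$ be in the thin part. A disc of radius $1/2$ in $\hh$, centered at a lift of $x$, projects into $\{|a|<2\}$. By (\ref{eq_disp}) and $|\nabla\log b|\le1$, this projection is at most $C/b(x)$ to one. The elliptic estimate on the disc and the embedding $H^2\subset\mathscr C^0$ give
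\[
|v(x)|^2\le Cb(x)^{-1}\norm{(1+\Box)v}^2_{L^2}.
\]
The same holds on the thick part, where the geometry converges. Since $f(\Box)=(1+\Box)^{-1}B(1+\Box)^{-1}$ with $\norm B\le|f|_0$, we deduce
\begin{equation}\label{eq_sob}
|K_f(x,y)|\le C|f|_0\,(b(x)b(y))^{-1/2}.
\end{equation}
This also holds for $K_f^{\cyl}$ on $\{|a|\le1\}$.

\textbf{Step 2.} Take a smooth even function $\chi$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. For $R\ge1$, put
\[
f_R(\lambda)=\frac1{2\pi}\int\chi(u/R)\hat f(u)\cos(u\sqrt\lambda)\,du.
\]
Integrating by parts four times, we get
\begin{equation}\label{eq_cut}
|f-f_R|_0\le CR^{-2}|f|_1.
\end{equation}
By finite propagation speed for the wave equation \cite{CGT}, $K_{f_R}(x,\cdot)$ is supported in the ball of radius $R$ around $x$, and depends only on the restriction of $\Box$ to this ball.

If $R=R(x)\ge1$, this ball is also a ball in the cylinder, so $k_{f_R}(x)=0$. Applying (\ref{eq_sob}) to $f-f_R$, we obtain $|k_f(x)|\le C|f|_1R(x)^{-2}b(x)^{-1}$. On a horn, the area form is $b\,dR\,d\vartheta$. The factors $b$ cancel, and hence
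\begin{equation}\label{eq_tail}
\int_{R(x)\ge R}|k_f|\,dv\le C|f|_1/R\qquad\text{for all }R\ge1.
\end{equation}

\textbf{Step 3.} The bound in a) follows from (\ref{eq_sob}) on $\{R(x)\le1\}$ and from (\ref{eq_tail}).

On a given compact subset of $M_0$, the kernel $K_{f_R}$ can be computed on a fixed larger compact domain with Dirichlet conditions. There the coefficients converge in $\mathscr C^\infty$, so the kernels converge, by resolvent convergence and interior elliptic regularity. Letting $R\to\infty$ and using (\ref{eq_sob}) and (\ref{eq_cut}), we see that $K_f$ converges locally uniformly. The same argument applies to $K_f^{\cyl}$. Thus the integral of $k_f$ over $\{R(x)\le R\}$ converges for each $R$, and (\ref{eq_tail}) completes the proof of a).

For $f=e^{-\tau\lambda}$, we have $\hat f(u)=\sqrt{\pi/\tau}\,e^{-u^2/4\tau}$, so $|f|_1=O(\tau)$. By (\ref{eq_tail}), the region $\{R(x)\ge1\}$ contributes $O(\tau)$. On the remaining region, (\ref{eq_sob}) and (\ref{eq_cut}) allow us to pass to a fixed compact domain, again with an error $O(\tau)$. Now b) is the usual interior heat expansion, which depends continuously on the coefficients of the operator.
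\end{proof}

Let us apply this to the bottom of the spectrum. If $f\ge0$ is supported in $[0,1/8)$, then $K_f^{\cyl}=0$ by Proposition \ref{p_cyl}a). So $\Tr^\circ_tf$ is the ordinary trace of $f(\Box)$, and it is finite. Hence the spectrum below $1/8$ is discrete.

Choose $\delta\in(0,1/24)$ so that $M_0$ has no spectrum in $(0,3\delta]$, and put $N=h^0(M_0)$. Take a smooth $\psi\geq0$, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Apply Proposition \ref{p_tr}a) to a bump function equal to $1$ on $[\delta,2\delta]$ and supported in $(0,3\delta)$, then to $\psi$, and then to $\lambda\psi$. We find that, for $t$ close to $0$,
\begin{equation}\label{eq_gap}
\begin{gathered}
\text{$M_t$ has no spectrum in $[\delta,2\delta]$, and it has exactly $N$}\\
\text{eigenvalues $\lambda_1(t),\dots,\lambda_N(t)$ below $\delta$, all tending to $0$.}
\end{gathered}
\end{equation}
We denote by $T^>(M_t)$ the quotient of $T(M_t)$ by the product of the nonzero $\lambda_i(t)$. Accordingly, $T^>(M_0)=T(M_0)$.

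\subsection{Asymptotics of the analytic torsion, proof of Theorem \ref{t_comp}}\label{s_high}

\begin{prop}\label{p_tors}
As $t\to0$, we have
\[
T^>(M_t)\sim T(M_0)\prod_{j=1}^\nu\big(e^\varepsilon Z_{\ell_j}(q+1)\big)^r.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{p_tors} and Theorem \ref{t_comp}]
For any of our surfaces $M$, put
\[
\theta_M(\tau)=\Tr^\circ(e^{-\tau\lambda})+r\sum_{\rm horns}\big(\kappa(\tau)-\Phi_\ell(\tau)\big).
\]
Note that $\mel[\kappa]$ is defined, since $\kappa$ has a heat expansion at $0$ and decays exponentially.

\textbf{Step 1.} By (\ref{eq_gap}) and Proposition \ref{p_tr}a), for $\tau\ge1$ we have, uniformly in $t$,
\[
\Tr^\circ_t(e^{-\tau\lambda})-\sum_ie^{-\tau\lambda_i(t)}=\Tr^\circ_t\big((1-\psi)e^{-\tau\lambda}\big)=O(e^{-\delta\tau/2}).
\]
Proposition \ref{p_tr}b) controls $\tau\le1$, and Proposition \ref{p_cyl}b) controls the terms $\Phi_\ell$. By dominated convergence in (\ref{eq_mel}),
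\begin{equation}\label{eq_conv}
\mel\Big[\theta_{M_t}-\sum_ie^{-\tau\lambda_i(t)}\Big]\to\mel[\theta_{M_0}-N].
\end{equation}

\textbf{Step 2.} Let $M$ be connected and hyperbolic, of genus $g$ with $m$ cusps, and let $\xi$ be trivial. Write the heat kernel as a sum over the Fuchsian group, and unfold by conjugacy classes. The identity gives $\kappa$ at every point. The hyperbolic classes integrate to $\Theta=\sum_\gamma\Theta_{\ell(\gamma)}$, the sum being over primitive unoriented closed geodesics.

The parabolic classes of a cusp unfold to $e^{-\tau\Box}(x,x)-\kappa$ on $\cyl_0\cap\{a>0\}$. In $\Tr^\circ$, we subtract the part $\{a<1\}$ of this, together with the identity term on the horn. What remains is $\Phi_0-\kappa$, and it is cancelled in $\theta_M$. All the remaining sums and integrals converge absolutely, by domination with the scalar kernel as in Proposition \ref{p_cyl}b) and by (\ref{eq_orb}). Therefore
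\[
\theta_M=2\pi(2g-2+m)\kappa+\Theta .
\]

If $q\ge1$, then $h^0(M)=0$, and (\ref{eq_lap}) gives $\mel[\Theta]=\log Z(q+1)$. If $q=0$, then $h^0(M)=1$, and $\Theta-1$ is integrable at infinity against $d\tau/\tau$ by Step 1. So, with $2\mu=s(s-1)$, (\ref{eq_lap}) gives
\[
\mel[\Theta-1]=\lim_{\mu\to0^+}\mel[e^{-\mu\tau}(\Theta-1)]=\lim_{s\to1^+}\log\frac{Z(s)}\mu=\log(2Z'(1)).
\]
For a closed surface, $\theta_M$ is the heat trace, and the defining property of $c_q$ yields $2\pi\mel[\kappa]=c_q/2+\varepsilon/6$. Substituting this value and comparing with (\ref{eq_TZ}), we obtain, for every $m$,
\begin{equation}\label{eq_hyp}
\log T_{TZ}(M)=\mel[\theta_M-h^0(M)]-m\varepsilon/2.
\end{equation}

\textbf{Step 3.} Let $M$ be any of our surfaces, and let $m_M$ be its number of cusps. By definition, the integral of the heat kernel of $\cyl_\ell$ over the collar $\{|a|<1\}$ is $\Theta_\ell+2(\kappa-\Phi_\ell)$. In the difference defining $\theta^{\mathbf r}_M$, the kernels of $\cyl_0$ on the cusps of $M$ and $P$ cancel. Hence
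\[
\theta^{\mathbf r}_M=\theta_M-h^0(M)+r\sum_{\rm collars}\Theta_{\ell_j}-\frac{m_Mr}3\big(\theta_P-h^0(P)\big).
\]
Insert this in (\ref{eq_T}), and use (\ref{eq_lap}) and the identity (\ref{eq_hyp}) for $P$. We get
\begin{equation}\label{eq_Tform}
\log T(M)=\mel[\theta_M-h^0(M)]+r\sum_{\rm collars}\log Z_{\ell_j}(q+1)-m_Mr\varepsilon/2 .
\end{equation}
Theorem \ref{t_comp} follows by comparing (\ref{eq_Tform}), without collars, with (\ref{eq_hyp}).

The surface $M_t$ has $m$ cusps and $\nu$ collars, whereas $M_0$ has $m+2\nu$ cusps and no collars. So Proposition \ref{p_tors} follows from (\ref{eq_Tform}), (\ref{eq_conv}) and $\mel[e^{-\tau\lambda_i}]=\log\lambda_i$.
\end{proof}

\subsection{Small eigenvalues and cohomology, proof of Theorem \ref{t_model}}\label{s_low}

It remains to treat the finite-dimensional part of the Quillen norm. We will not need the rate of decay of the $\lambda_i(t)$, nor the dimension of the cohomology of the nearby fibers.

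\begin{proof}[Proof of Theorem \ref{t_model}]
It is enough to consider one frame $\upsilon$. We construct it in Step 1, express its norm through two Gram determinants in Step 2, and find their asymptotics in Step 3. Put $F=\omega_{X/S}\otimes E^*$ on $X$, and $F_0=\omega_{\overline M_0}\otimes\rho^*E^*$ on $\overline M_0$.

\textbf{Step 1.} Choose distinct points $P_1,\dots,P_N\in M_0$, outside the coordinate neighborhoods of Section \ref{s_fam}, and covectors $\phi_i\in E^*_{P_i}$, such that
\[
(\phi_1,\dots,\phi_N):H^0(\overline M_0,\rho^*E)\to\comp^N
\]
is bijective. They are found one at a time, since a nonzero holomorphic section does not vanish on all of this set. Extend $P_i$ to a section $\{\zeta_i=0\}$ of $\pi$, where $\zeta_i$ is a fiber coordinate, and extend $\phi_i$ to a local holomorphic section of $E^*$.

Let $F'\supset F$ be the locally free sheaf of sections which near each $P_i$ have the form
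\[
s=\res_i(s)\,\phi_i\,d\zeta_i/\zeta_i+(\text{a holomorphic section of }F),\qquad\res_i(s)\in\mathscr O_S.
\]
Define $F_0'\supset F_0$ in the same way. The connecting map $\comp^N\to H^1(F_0)=H^0(\rho^*E)^*$ is the transpose of $(\phi_i)$, so it is bijective. Therefore
\begin{equation}\label{eq_van}
H^0(F_0')=H^0(F_0),\qquad H^1(F_0')=0.
\end{equation}
The sequence dual to (\ref{eq_seq}) is $0\to\rho_*F_0\to F|_{X_0}\to\oplus_j\xi^*_{Q_j}\to0$, the last map being the residue at the nodes. Its analogue for $F'$ and (\ref{eq_van}) show that $H^1(X_0,F')=0$, and that
\begin{equation}\label{eq_res}
0\to H^0(F_0)\to H^0(X_0,F')\to\oplus_j\xi_{Q_j}^*\to0
\end{equation}
is exact. So $\pi_*F'$ is a vector bundle near $0$, with fibers $H^0(X_t,F')$. The complex $\res:\pi_*F'\to\mathscr O_S^N$ computes $R^\bullet\pi_*F$. By relative Serre duality and the standard trivialization of $\det\mathscr O_S^N$, we get $\lambda(E)=\lambda(F)=(\det\pi_*F')^{-1}$.

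Near $Q_j$, write a section of $F'$ as $s=f_j\cdot(dx_j/x_j)^{q+1}$, where $f_j$ is $\comp^r$-valued in the frame dual to $e_j^1,\dots,e_j^r$. Let $\per_j(s)(t)$ be the mean of $f_j$ over the circle $\{|x_j|=1/2\}$ in $X_t$. It is holomorphic in $t$, and the Taylor expansion of $f_j$ shows that
\begin{equation}\label{eq_per}
f_j=\per_j(s)+O(|x_j|+|y_j|).
\end{equation}
At $t=0$, the bundle map $\per:\pi_*F'\to\mathscr O_S^{\nu r}$ is the last arrow of (\ref{eq_res}). Hence it is surjective near $0$. Choose a frame $s_1,\dots,s_p$ of its kernel, and sections $s_{jc}$, $1\le j\le\nu$, $1\le c\le r$, which it maps to the standard basis for all $t$. Let $\upsilon$ be the inverse of the exterior product of all these sections. By (\ref{eq_res}), $s_1,\dots,s_p$ restrict to a basis of $H^0(F_0)$, and $\upsilon_0=\pm(s_1\wedge\dots\wedge s_p)^{-1}$.

\textbf{Step 2.} We work on $M_t$, or on $M_0$ with $F_0,F_0'$ in place of $F,F'$. The Hodge star identifies the Laplacian on $F$-valued $(0,1)$-forms with $\Box$ on $E$. The operator $\dbar$ identifies the nonzero parts of the spectra in degrees $0$ and $1$. Let $\Pi$ be the spectral projection on $[0,\delta]$ for $F$-valued forms. It commutes with $\dbar$, and its image is a finite-dimensional complex $W^0\to W^1$ computing $H^\bullet(F)$. By (\ref{eq_gap}), $\dim W^1=N$. For a section $v$ of $F$, the spectral theorem gives
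\begin{equation}\label{eq_poinc}
\norm{v-\Pi v}^2\le\delta^{-1}\norm{\dbar v}^2.
\end{equation}
An eigensection $v$ with eigenvalue $\lambda_i$ satisfies $\norm{\dbar v}^2=\lambda_i\norm v^2$. Hence $\norm{\cdot}_Q^2$ is $T^>$ times the squared $L^2$-norm on $\det W^1\otimes(\det W^0)^{-1}$.

Let $\chi_i$ be a cut-off function, equal to $1$ near $P_i$ and supported in a small disc. For $s\in H^0(F')$, put
\[
\tilde s=s-\sum_i\res_i(s)\chi_i\phi_i\frac{d\zeta_i}{\zeta_i},\qquad\alpha_i=-\dbar\chi_i\wedge\phi_i\frac{d\zeta_i}{\zeta_i}.
\]
These forms are smooth, and $\dbar\tilde s=\sum_i\res_i(s)\alpha_i$. So $s\mapsto\Pi\tilde s$ and $(c_i)\mapsto\sum c_i\Pi\alpha_i$ define a morphism of complexes from $H^0(F')\to\comp^N$ to $W^0\to W^1$. It is the identity on $H^0(F)$, and the class of $\alpha_i$ is the image of the $i$-th basis vector under the connecting map, up to sign. Thus it induces the canonical identifications in cohomology.

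On $M_0$, the classes of the $\alpha_i$ form a basis of $H^1(F_0)$. The forms $\alpha_i$ are supported in a fixed compact set, and in degree one $\Pi$ is conjugate to $\psi(\Box)$ by the Hodge star. By Proposition \ref{p_tr}a),
\begin{equation}\label{eq_g1}
\Gr_{M_t}(\Pi\alpha_\bullet)\to\Gr_{M_0}(\Pi\alpha_\bullet)\neq0.
\end{equation}
For $t$ close to $0$, our morphism is therefore bijective in degree one. Being a quasi-isomorphism, it is bijective in degree zero as well. We conclude that
\begin{equation}\label{eq_norm}
\norm{\upsilon(t)}_Q^2=T^>(M_t)\frac{\Gr_{M_t}(\Pi\alpha_\bullet)}{\Gr_{M_t}(\Pi\tilde s_i,\Pi\tilde s_{jc})},\qquad
\norm{\upsilon_0}_Q^2=T(M_0)\frac{\Gr_{M_0}(\Pi\alpha_\bullet)}{\Gr_{M_0}(s_i)}.
\end{equation}

\textbf{Step 3.} On the half-neck $|x_j|\ge|y_j|$, formula (\ref{eq_ann}) bounds the $L^2$-density of $(dx_j/x_j)^{q+1}$ by $C|\log|x_j||^{2q}|x_j|^{-2}$ times the Euclidean area. This bound becomes integrable after multiplication by $O(|x_j|)$. Near a marked point, the density of a holomorphic section of $F$ is $O(|\log|z_i||^{2q})$, which is integrable too. By (\ref{eq_per}) and dominated convergence,
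\[
\langle\tilde s_i,\tilde s_{i'}\rangle_{M_t}\to\langle s_i,s_{i'}\rangle_{M_0},\qquad\norm{\tilde s_{jc}}^2_{M_t}=I(w_j)+O(1),
\]
and all other scalar products of these sections stay bounded. Since $I(w_j)\to\infty$, the Gram matrix of the sections
\begin{equation}\label{eq_list}
\tilde s_i,\qquad I(w_j)^{-1/2}\,\tilde s_{jc}
\end{equation}
converges to the direct sum of the Gram matrix of $s_1,\dots,s_p$ on $M_0$ and the identity.

The residues $\res_i$ of all our sections are bounded, and those of $s_1,\dots,s_p$ vanish at $t=0$ by (\ref{eq_van}). So $\norm{\dbar v}\to0$ for each section $v$ in (\ref{eq_list}). By (\ref{eq_poinc}), applying $\Pi$ does not change the limit of the Gram matrix. Thus
\begin{equation}\label{eq_g0}
\Gr_{M_t}(\Pi\tilde s_i,\Pi\tilde s_{jc})\sim\Gr_{M_0}(s_i)\prod_jI(w_j)^r.
\end{equation}
Combining (\ref{eq_g1}), (\ref{eq_norm}), (\ref{eq_g0}) and Proposition \ref{p_tors}, and then using (\ref{eq_ratio}), we arrive at
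\[
\frac{\norm{\upsilon(t)}_Q^2}{\norm{\upsilon_0}_Q^2}\sim\prod_{j=1}^\nu\Big(\frac{e^\varepsilon Z_{\ell_j}(q+1)}{I(w_j)}\Big)^r\sim\prod_{j=1}^\nu\big(e^{C_q}|w_j|\big)^{r/6}.
\]
Taking the sixth power proves Theorem \ref{t_model}, and with it Theorem \ref{t_main}.
\end{proof}

\end{document}
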